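# Reducing Back to Set Cover: Logarithmic Sets, Steiner Tree, and Connected Vertex Cover

Claude

*Autonomous unpublished manuscript*

## Abstract

Set Cover on $n$ elements can be solved in time $O^*(2^n)$. The Set Cover Conjecture, which held that the base 2 is optimal even for sets of constant size, was recently refuted. Two weaker conjectures survive: that the base is optimal for unrestricted sets, and that it is optimal for sets of size $O(\log n)$ (Log-SeCoCo). We show that each is equivalent to the optimality of known algorithms for other problems.

First, the base 2 can be improved for Set Cover if and only if it can be improved for Steiner Tree, and if and only if it can be improved for Connected Vertex Cover. This reverses two reductions of Cygan et al. [TALG 2016]. For Set Cover and Steiner Tree, the optimal bases are equal.

Second, Log-SeCoCo is equivalent to the optimality of the base 2 for each of these three problems on instances of size polynomial in the parameter. For Set Cover, this answers a question of Krauthgamer and Trabelsi [STACS 2019] whenever the number of sets is polynomial.

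We do not decide either conjecture.

## 1 Introduction

Many of the best known exact algorithms run in time $2^p$ for a natural parameter $p$, and the usual explanation is a reduction from Set Cover. In this paper we reverse several of these reductions. We first recall the conjectures and the problems involved, and then state the results.

**Set Cover.** An instance consists of a universe $[n]$, a family of $m$ subsets, and a budget $t$. The question is whether at most $t$ of the sets cover $[n]$. In $\Delta$-Set Cover, all sets have size at most $\Delta$. Dynamic programming solves the problem in time $O^*(2^n)$ [FKW04]. Throughout, $O^*(\cdot)$ hides factors polynomial in the instance size, and logarithms are binary.

The Set Cover Conjecture (SeCoCo) [CDL+16] stated that the optimal base for $\Delta$-Set Cover tends to 2 as the constant $\Delta$ grows. Following the refutation of the Exponential Time Hypothesis (ETH) [Ope26, Ant26], SeCoCo was refuted as well [CMZ26, KKN26]. The algorithm of [KKN26] is subexponential for $\Delta=o(\sqrt{\log n})$, so it does not reach sets of logarithmic size.

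To compare problems, we use the following notation. For a problem $\Pi$ with parameter $p$, its *exponent* $e(\Pi)$ is the infimum of all $c$ such that a randomized algorithm solves $\Pi$ in time $O^*(2^{cp})$. The hidden polynomial may depend on $c$. Let $e_{\rm poly}(\Pi)$ be the supremum, over all constants $a$, of the exponent of $\Pi$ restricted to instances of size at most $p^a$. With the universe size as the parameter, define

$$\sigma=e(\text{Set Cover}),\qquad \sigma_{\log}=\sup_{C>0}\; e\big(\lceil C\log n\rceil\text{-Set Cover}\big).$$

Then $\sigma_{\log}\le\sigma\le 1$. The weaker surviving conjecture is $\sigma=1$. The stronger one is due to Krauthgamer and Trabelsi.

**Conjecture 1.1 (Log-SeCoCo [KT19]).** $\sigma_{\log}=1$.

They supported it by a reduction from Directed nTree, the problem of finding a given oriented spanning tree in a digraph. Its best known special case, Directed Hamiltonicity, now has a subexponential algorithm [KKN26], so the conjecture needs new support. They also asked whether $\sigma_{\log}<1$ implies a faster algorithm for sets of arbitrary size.

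**Problems that Set Cover reduces to.** In Steiner Tree, we are given a graph with $k$ terminals and ask for a tree with at most $t$ edges that contains them. In Connected Vertex Cover (CVC), we ask for a vertex cover of size at most $k$ that induces a connected subgraph. Both problems can be solved in time $O^*(2^k)$ [BHKK07, Ned13, CNP+11].

Cygan et al. [CDL+16] reduced Set Cover to both problems and asked for reductions in the other direction. Koana and Kumabe [KK26] recently showed that Set Cover, Steiner Tree, CVC and Directed $k$-Path each have an $O^*(2^{o(p)})$-time algorithm if and only if FPT = W[1]. They asked whether improving the base 2 for one of them improves it for the others.

**Our Results.** The first result answers this question for three of the four problems.

**Theorem 1.2.** We have $e(\text{Steiner Tree})=\sigma$ and
$$\sigma\le e(\text{CVC})\le \frac{1+\sigma}{2}.$$
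In particular, if one of Set Cover, Steiner Tree and CVC can be solved in time $O^*((2-\varepsilon)^p)$ for some $\varepsilon>0$, then each of them can be solved in time $O^*((2-\delta)^p)$ for some $\delta>0$.

The second result says that Log-SeCoCo governs the same problems on instances of polynomial size.

**Theorem 1.3.** We have $e_{\rm poly}(\text{Set Cover})=e_{\rm poly}(\text{Steiner Tree})=\sigma_{\log}$ and
$$\sigma_{\log}\le e_{\rm poly}(\text{CVC})\le\frac{1+\sigma_{\log}}2.$$
In particular, Log-SeCoCo is equivalent to each of the three statements that one of these exponents is 1.

The statements about Steiner Tree are instances of a general one. A *monotone circuit* has inputs $0,1,x_1,\dots,x_n$ and binary addition and multiplication gates. In the Full Monomial problem, whose parameter is $n$, we ask whether $x_1x_2\cdots x_n$ occurs in the polynomial computed by a given monotone circuit.

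**Theorem 1.4.** We have $e(\text{Full Monomial})=\sigma$ and $e_{\rm poly}(\text{Full Monomial})=\sigma_{\log}$.

This contains the reduction of [KT19] from Directed nTree. It also gives a weak converse to their reduction from Set Cover to kTree, the problem of finding a given $k$-node tree in a host graph.

**Theorem 1.5.** For every integer $h\ge2$, we have $\sigma\le e(\text{kTree})\le h\sigma+(\log e)/h$. The upper bound also holds for Directed kTree. In particular, $e(\text{kTree})=0$ if and only if $\sigma=0$.

**Discussion.** Theorem 1.3 replaces the lost evidence for Log-SeCoCo by equivalences. A refutation would improve the base for Steiner Tree and CVC on all graphs of size polynomial in $k$, and conversely.

Our results fall short of the main questions in three ways. We give no algorithm with base below 2 for Set Cover or for Directed nTree. We answer the question of [KT19] only for polynomially many sets, so $\sigma_{\log}<\sigma$ remains possible. Finally, Theorem 1.5 beats $2^k$ only when $\sigma$ is small, which leaves the following problem.

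**Open Problem 1.6.** Does $\sigma<1$ imply $e(\text{kTree})<1$?

**Prior Work.** Krauthgamer and Trabelsi [KT19] observed that large sets can be guessed in Exact Cover with polynomially many sets. That argument uses the disjointness of the solution.

Splitting a Steiner tree at a few guessed vertices goes back to Fuchs et al. [FKM+07]. It was used by Björklund, Kaski, Koana and Nederlof [BKKN25] to obtain a faster algorithm under the asymptotic rank conjecture. Koana and Kumabe [KK26] split parse trees of monotone circuits in order to reduce to Clique. Our Section 3 combines their splitting with the way [KT19] labels the pieces of a tree by extra elements.

Koana and Kumabe also reduce CVC to Steiner Tree by branching on vertices of high degree. Their reduction multiplies the parameter by a large factor, so it does not preserve the base.

**Techniques.** To remove large sets, we order an optimal cover greedily. Only $n/\Delta$ of its sets can contribute more than $\Delta$ new elements, and these can be guessed. To reduce a circuit to Set Cover, we cut a parse tree into small parts and guess the gates at the cuts.

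The main difficulty is CVC. Enumerating vertex covers costs $2^k$ before connectivity is even considered, so a faster Steiner Tree algorithm does not help directly. We branch until a set $F$ of vertices is forced and the rest of the graph is sparse. If $F$ is large, few choices remain, and we call the Steiner Tree algorithm on each. If $F$ is small, we give an unconditional algorithm with running time $2^{|F|+o(k)}$. It uses Cut&Count [CNP+11] and evaluates the sparse part with the contraction algorithm that refuted ETH.

## 2 Reduction from Set Cover to $\Delta$-Set Cover

In this section we prove the first equality of Theorem 1.3.

**Proposition 2.1.** $e_{\rm poly}(\text{Set Cover})=\sigma_{\log}$.

One direction rests on the following lemma.

**Lemma 2.2.** For every $\Delta\in[n]$, Set Cover with $n$ elements and $m$ sets reduces to at most $(m+1)^{n/\Delta}$ instances of $\Delta$-Set Cover, each with $n$ elements. Each instance is constructed in polynomial time.

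The other direction uses the sparsification lemma of Koana, Kumabe and Nederlof.

**Lemma 2.3 ([KKN26, Lemma 4.1]).** Let $\mathcal F$ be a family of subsets of $[n]$ of size at most $\Delta$. Let $\ell\le n/(2\Delta)$ be a positive integer, and put $d=(6n/(\Delta\ell))^{\Delta}$. In time $O^*(2^{\Delta\ell}d^{2\ell})$ one can list at most $d^\ell$ subfamilies of $\mathcal F$, each with at most $2d\ell$ sets, such that the smallest of their optima equals the optimum of $\mathcal F$.

*Proof of Proposition 2.1.* Fix $0<\varepsilon<1/2$ and let $n$ be large.

Suppose that $m\le n^a$, and apply Lemma 2.2 with $\Delta=\lceil (a+1)\log n/\varepsilon\rceil$. This gives at most $2^{\varepsilon n}$ instances with sets of size $O(\log n)$. Hence $e_{\rm poly}(\text{Set Cover})\le\sigma_{\log}+\varepsilon$.

Conversely, let $\Delta=\lceil C\log n\rceil$, and apply Lemma 2.3 with $\ell=\lfloor\varepsilon n/\Delta\rfloor$. Then $\varepsilon n/2\le\Delta\ell\le\varepsilon n$. Therefore $d\le(12/\varepsilon)^\Delta=n^{O(1)}$ and $d^\ell\le(12/\varepsilon)^{\varepsilon n}$. Every listed instance has polynomial size, so
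$$\sigma_{\log}\le e_{\rm poly}(\text{Set Cover})+\varepsilon+2\varepsilon\log(12/\varepsilon).$$
Letting $\varepsilon\to0$ proves both inequalities. ∎

*Proof of Lemma 2.2.* Let $\mathcal F$ be the input family. For each $P\subseteq\mathcal F$ with $|P|\le n/\Delta$, let $U_P$ be the set of elements not covered by $P$, and put
$$\mathcal F_P=\{S\cap U_P:\ S\in\mathcal F,\ |S\cap U_P|\le\Delta\}.$$
There are at most $(m+1)^{n/\Delta}$ choices of $P$. We claim that
$$\operatorname{opt}([n],\mathcal F)=\min_P\big(|P|+\operatorname{opt}(U_P,\mathcal F_P)\big).$$

A cover of $U_P$ by $\mathcal F_P$, together with $P$, gives a cover of $[n]$. This proves "$\le$".

For "$\ge$", take an optimal cover $O$ and start with $P=\emptyset$. While some set of $O$ has more than $\Delta$ elements in $U_P$, add it to $P$. Each step removes more than $\Delta$ elements from $U_P$, so the process ends with $|P|\le n/\Delta$. At that point the restrictions of the sets in $O\setminus P$ belong to $\mathcal F_P$ and cover $U_P$.

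Finally, we restore the universe to $[n]$ by adding a singleton for each element outside $U_P$. This increases the optimum by exactly $n-|U_P|$. ∎

## 3 Reduction from Full Monomial to Set Cover

In this section we prove Theorem 1.4 and then apply it to Steiner Tree and to tree patterns. We may assume that the circuit has $s\ge n$ gates, counting its inputs. Write $x^S=\prod_{a\in S}x_a$.

**Lemma 3.1.** For every $4\le\Delta\le n$, Full Monomial with $n$ variables and $s$ gates reduces to $s^{O(n/\Delta)}$ instances of $(\Delta+1)$-Set Cover. Each instance has between $n$ and $n+1+4n/\Delta$ elements and is constructed in time $3^\Delta\binom{n}{\le\Delta}s^{O(1)}$.

*Proof of Theorem 1.4.* A Set Cover instance $(\mathcal F,t)$ with $t\le n$ is a yes-instance exactly when $x^{[n]}$ occurs in
$$\Big(1+\sum_{S\in\mathcal F}\prod_{a\in S}(1+x_a)\Big)^t.$$
This polynomial has a monotone circuit of polynomial size. Together with Proposition 2.1, this gives both lower bounds.

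For the first upper bound, suppose that Set Cover can be solved in time $2^{cn}(n+m)^b$. Apply Lemma 3.1 with $\Delta=\lceil\varepsilon n\rceil$. There are $s^{O(1/\varepsilon)}$ instances. Each has $n+O(1/\varepsilon)$ elements and at most $2^{O(\varepsilon\log(1/\varepsilon))n}$ sets. The total time is
$$2^{(c+O((b+1)\varepsilon\log(1/\varepsilon)))n}\,s^{O(1/\varepsilon)}.$$
Since $b$ is fixed before $\varepsilon$, the exponent is at most $c$.

For the second upper bound, let $s\le n^a$ and take $\Delta=\lceil A\log n\rceil$ for a large constant $A$. There are $2^{O(a/A)n}$ instances. Each has $n+o(n)$ elements, sets of size $O(\log n)$, and total size $2^{o(n)}$. The exponent is therefore at most $\sigma_{\log}+O(a/A)$, and we let $A\to\infty$. ∎

It remains to prove the lemma. A *parse tree* for a gate $g$ has its root labeled $g$. A multiplication node has both inputs of its gate as children, an addition node has one of them, and the leaves are variables or the constant 1. There are no cancellations, so a monomial occurs at $g$ exactly when it is the product of the leaves of a parse tree for $g$.

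We cut such a tree into small parts and guess the gates at the cuts. The parts can then be chosen independently, provided that their variable sets partition $[n]$.

*Proof of Lemma 3.1.* A *plan* with $q\le1+4n/\Delta$ parts consists of:

- gates $g_1,\dots,g_q$, where $g_1$ is the output;
- a parent $\pi(j)<j$ for each $j\ge2$;
- nonnegative integers $d_1,\dots,d_q$ with sum $n$, such that $d_i+|\pi^{-1}(i)|\le\Delta$ for every $i$.

There are $s^{O(n/\Delta)}$ plans.

Fix a plan. For each part $i$, modify the circuit by adding a new variable $y_j$ to the value of gate $g_j$, for every $j\in\pi^{-1}(i)$. Call a set $S\subseteq[n]$ of size $d_i$ *good for $i$* if the monomial
$$x^S\prod_{j\in\pi^{-1}(i)}y_j$$
occurs at $g_i$ in the modified circuit. This monomial has at most $\Delta$ variables. By computing, gate by gate, which of its divisors occur, we can test goodness in time $3^\Delta s^{O(1)}$.

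The Set Cover instance for the plan has universe $[n]\cup\{z_1,\dots,z_q\}$, where the $z_i$ are new elements. It has the set $S\cup\{z_i\}$ for every $i$ and every $S$ that is good for $i$. Its budget is $q$. The size and time bounds follow.

Suppose first that this instance has a cover within the budget. Each set contains exactly one $z_i$, so the cover consists of one set $S_i\cup\{z_i\}$ for each $i$. The sizes $|S_i|=d_i$ sum to $n$, so the $S_i$ partition $[n]$. For each $i$, take a parse tree witnessing that $S_i$ is good. For $j=q,\dots,2$, substitute the tree of part $j$ for the leaf $y_j$ in the tree of part $\pi(j)$. The result is a parse tree of the original circuit with monomial $x^{[n]}$.

Conversely, take a parse tree with monomial $x^{[n]}$. It has exactly $n$ variable leaves. Process its nodes in postorder. The *weight* of a node is the number of variable leaves and holes in its current subtree. Whenever a non-root node has weight at least $\Delta/2$, detach its subtree as a new part and leave a hole in its place. What remains at the end is the first part.

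When a node is processed, each of its at most two children has weight less than $\Delta/2$. Hence every part has weight at most $\Delta$. Each detachment reduces the total weight by at least $\Delta/2-1\ge\Delta/4$, so there are at most $4n/\Delta$ detachments.

Number the other parts in reverse order of detachment. Their root gates, parents and numbers of variable leaves form a plan. The variable set of each part is good for that part, and these sets give a cover within the budget. ∎

### 3.1 Steiner Tree

**Proposition 3.2.** We have $e(\text{Steiner Tree})=\sigma$ and $e_{\rm poly}(\text{Steiner Tree})=\sigma_{\log}$.

*Proof.* For the upper bounds we use Nederlof's branching walks [Ned13], written as a circuit as in [KK26]. Let $P_{v,0}=1+x_v$ if $v$ is a terminal, and $P_{v,0}=1$ otherwise. For $j\ge1$, let
$$P_{v,j}=P_{v,j-1}+\sum_{w\in N(v)}\sum_{i=0}^{j-1}P_{v,i}\,P_{w,j-1-i}.$$

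For a set $S$ of terminals, $x^S$ occurs in $P_{v,j}$ if and only if some connected subgraph with at most $j$ edges contains $S\cup\{v\}$. Both directions follow by induction on $j$. For one direction, join the two subgraphs given by a product using the edge $vw$. For the other, split a tree at an edge incident with $v$.

Taking $v$ to be a terminal and $j=t$ gives an instance of Full Monomial with $k$ variables and polynomial size. Theorem 1.4 applies.

For the lower bounds we use the construction of [CDL+16]. Take the incidence graph of a Set Cover instance and add an apex adjacent to all the sets. The terminals are the $n$ elements and the apex. The set vertices of any Steiner tree form a cover, and every cover yields a Steiner tree. The optimum therefore has $n+\operatorname{opt}$ edges. The graph has $n+m+1$ vertices, so Proposition 2.1 gives the bound for instances of polynomial size as well. ∎

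### 3.2 Tree patterns

*Proof of Theorem 1.5.* Krauthgamer and Trabelsi [KT19, Section 3] prove the following. For every $\varepsilon>0$ there is $\gamma>0$ such that Set Cover with sets of size at most $\gamma n$ reduces to $2^{O(\sqrt n)}$ instances of kTree, each of polynomial size and with $k=(1+\varepsilon)n+O(1)$. Lemma 2.2 enforces the bound on the set sizes using only polynomially many instances. This proves the lower bound.

For the upper bound, color the host vertices by a uniformly random map $\chi$ into $[hk]$. A fixed copy of the pattern receives distinct colors with probability
$$\prod_{i<k}\Big(1-\frac{i}{hk}\Big)\ge e^{-k/h}.$$

Root the pattern at a node $r$. For a pattern node $u$ and a host vertex $v$, define
$$Q_{u,v}=x_{\chi(v)}\prod_{u'\text{ child of }u}\ \sum_{w}Q_{u',w}.$$
Here $w$ ranges over the vertices joined to $v$ by an edge oriented like $uu'$. The multilinear monomials of $\sum_vQ_{r,v}$ correspond to the copies with distinct colors. One exists exactly when the full monomial occurs in
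$$\Big(\sum_vQ_{r,v}\Big)\prod_{j\in[hk]}(1+x_j).$$
We apply Theorem 1.4 to this circuit, which has $hk$ variables, and repeat $O(e^{k/h})$ times. ∎

For Directed nTree no coloring is needed, since we can use one variable per host vertex. Its exponent is therefore at most $\sigma_{\log}$, which recovers the first theorem of [KT19].

## 4 Reduction from Connected Vertex Cover to Steiner Tree

In this section we prove the statements about CVC in Theorems 1.2 and 1.3. The key is an unconditional algorithm for instances that become sparse once a small set is deleted.

**Lemma 4.1.** Fix a constant $\Delta$. Let $G=(V,E)$ be a graph, and let $F\subseteq V$ be a nonempty set such that $G-F$ has maximum degree less than $\Delta$ and at most $\Delta k$ edges. In randomized time $O^*(2^{|F|+o(k)})$ one can decide whether $G$ has a connected vertex cover of size at most $k$ that contains $F$.

*Proof of Theorems 1.2 and 1.3.* By Propositions 2.1 and 3.2, only the bounds for CVC remain.

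*Lower bounds.* We follow [CDL+16]. Take a Set Cover instance with $1\le t\le n$ and fix an integer $q$. By adding fewer than $q$ new elements, each with its own singleton set, and raising $t$ accordingly, we make $t$ divisible by $q$. Replace the family by all unions of at most $q$ sets, and replace the budget by $t/q$. The answer is unchanged.

Form the incidence graph and add an apex adjacent to all the sets. Attach a pendant vertex to the apex and to every element. Every connected vertex cover contains the apex and all the elements, and its set vertices form a cover. Conversely, every cover yields a connected vertex cover in this way. We thus obtain an equivalent instance of polynomial size with
$$k\le(1+1/q)(n+q)+1.$$
Letting $q\to\infty$ gives both lower bounds.

*Upper bounds.* Let $c>\sigma$ and fix a large constant $\Delta$. We may assume that $G$ has an edge. Branch on which of its endpoints to put in $F$.

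While $G-F$ has a vertex $v$ of degree at least $\Delta$, branch again. Either add $v$ to $F$, or add $\Delta$ fixed neighbors of $v$ in $G-F$. Abandon a branch when $|F|>k$. Every vertex cover of size at most $k$ contains the set $F$ of some surviving leaf.

A branch takes at most $k$ steps, and at most $k/\Delta+1$ of them are of the second kind. Hence there are $O^*(2^{O((\log\Delta)/\Delta)k})$ leaves. We discard a leaf if $G-F$ has more than $\Delta k$ edges, since $k$ vertices of degree less than $\Delta$ cannot cover them.

At a remaining leaf, put $f=|F|$. There are two ways to decide whether $F$ extends to a solution.

1. Branch on the two endpoints of an uncovered edge, to depth $k-f$. This lists at most $2^{k-f}$ vertex covers of $G$ of size at most $k$, such that every vertex cover of size at most $k$ containing $F$ contains a listed one. For each listed cover, test whether it lies in a tree with at most $k-1$ edges. This is Steiner Tree with at most $k$ terminals, so by Proposition 3.2 the total time is $O^*(2^{k-f+ck})$.
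2. Apply Lemma 4.1, in time $O^*(2^{f+o(k)})$.

We use the faster of the two, and reduce the error probability by $O(k)$ repetitions. Since
$$\min\{k-f+ck,\ f\}\le\frac{(1+c)k}{2},$$
the exponent is at most $(1+c)/2+O((\log\Delta)/\Delta)$. Now let $\Delta\to\infty$ and $c\to\sigma$.

If $G$ has size $k^{O(1)}$, the Steiner Tree instances give circuits of size $k^{O(1)}$. Multiplying the output by new variables pads each circuit to exactly $k$ variables. By Theorem 1.4, the same argument then works for every $c>\sigma_{\log}$. ∎

To prove Lemma 4.1 we need the algorithm behind the refutation of ETH. A *Boolean tensor network* is a bipartite multigraph in which every node carries a function of the bits on its incident edges. Its *contraction* is the sum, over all assignments of bits to the edges, of the product of these functions.

**Theorem 4.2 ([Ope26, Theorem D.1], as formulated in [SS26, Section 6]).** Consider a Boolean tensor network with $O(N)$ edges, $\operatorname{poly}(N)$ nodes, maximum degree at most $\lceil N^{9/10}\rceil$, and description length $L$. Its contraction can be computed deterministically in time $\operatorname{poly}(N+L)\cdot2^{O(N/\sqrt{\log N})}$.

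We use only nonnegative integer entries of polynomial bit-length. It therefore does not matter whether the contraction is computed over $\mathbb Z$ or modulo a sufficiently large integer.

The idea of the proof is to count vertex covers together with 2-colorings of their components. Once the colors on $F$ are fixed, a vertex with all its neighbors in $F$ contributes an independent factor. The other vertices form a network of size $O(k)$.

*Proof of Lemma 4.1.* Let $\nu=|V|$ and fix $\rho\in F$. Give each vertex $v\notin F$ an independent uniform weight $w(v)\in[2\nu]$. Let $A(j,b)$ be the number of pairs $(X,\tau)$ such that:

- $X\subseteq V\setminus F$ has size $j$ and weight $b$;
- $F\cup X$ is a vertex cover;
- $\tau:F\cup X\to\{0,1\}$ is constant on each component of $G[F\cup X]$, and $\tau(\rho)=0$.

A set $X$ for which $G[F\cup X]$ has $r$ components contributes $2^{r-1}$ pairs. Hence $A(j,b)$ has the same parity as the number of connected vertex covers $F\cup X$ with $|X|=j$ and $w(X)=b$.

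We accept if some $A(j,b)$ with $j\le k-|F|$ is odd. This never happens on a no-instance. On a yes-instance, the isolation lemma [MVV87] shows that with probability at least $1/2$, exactly one solution of minimum size has minimum weight. In that case we accept.

It remains to compute the numbers $A(j,b)$. Put $B=4^\nu$, $W=2\nu^2+1$ and $z_v=B^{W+w(v)}$. Since $A(j,b)\le3^\nu<B$ and $b<W$, these numbers are the base-$B$ digits of
$$Z=\sum_{j,b}A(j,b)\,B^{jW+b},$$
an integer of polynomial bit-length.

We split $Z$ according to the restriction $\tau_F$ of $\tau$ to $F$. This restriction must be constant on each component of $G[F]$ and satisfy $\tau_F(\rho)=0$, so there are at most $2^{|F|}$ choices. Fix one of them.

Give each vertex $v\notin F$ a state in $\{\bot,0,1\}$, where $\bot$ means $v\notin X$. Define $\varphi_v(\bot)=1$. For $i\in\{0,1\}$, define $\varphi_v(i)=z_v$ if all neighbors of $v$ in $F$ have color $i$, and $\varphi_v(i)=0$ otherwise. Let $\psi$ be 0 on the pairs $(\bot,\bot)$, $(0,1)$ and $(1,0)$, and 1 on all other pairs. The contribution of $\tau_F$ to $Z$ is
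$$\sum_{\tau:V\setminus F\to\{\bot,0,1\}}\ \prod_{v\notin F}\varphi_v(\tau(v))\prod_{uv\in E(G-F)}\psi(\tau(u),\tau(v)).$$

Each isolated vertex $v$ of $G-F$ contributes the factor $\varphi_v(\bot)+\varphi_v(0)+\varphi_v(1)$. We write the remaining sum as a Boolean tensor network. It has a node for each non-isolated vertex of $G-F$ and a node for each edge of $G-F$. Every incident vertex–edge pair is joined by two parallel wires, whose bits encode a state.

A vertex node evaluates to $\varphi_v(i)$ if all its wire pairs encode the same state $i$, and to 0 otherwise. An edge node evaluates $\psi$ on its two states, and is 0 if either wire pair encodes no state. The contraction equals the remaining sum.

The network has at most $4\Delta k$ edges, constant maximum degree, and polynomial description length. Theorem 4.2 with $N=k$ contracts it in time $O^*(2^{o(k)})$. Summing over all choices of $\tau_F$ gives $Z$ in time $O^*(2^{|F|+o(k)})$. ∎
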